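\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\XN}{X_{\mathrm N}}
\newcommand{\XS}{X_{\mathrm S}}
\newcommand{\XE}{X_{\mathrm E}}
\newcommand{\XW}{X_{\mathrm W}}

\begin{document}
\title{The Optimal Speed for Geometric Firefighting in the Half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Bressan asked how fast barriers must be built to contain a fire that spreads in the plane at unit speed, and conjectured that the threshold is~2. Kim, Klein, K\"ubel, Langetepe and Schwarzwald considered a variant in which the fire is to be kept in the upper $L_1$ half-plane by a horizontal barrier with a small head start and vertical delaying barriers. They placed the threshold between $1.66$ and $1.8772$. We close this gap: the task can be solved with speed $v$ if and only if $v\ge v^*=1.87711\ldots$, the real root of $8v^3-40v^2+73v-49$. The threshold stays the same for arbitrary polygonal delaying barriers that leave the vertical axis free. Without the head start it rises to~2, as does the threshold for enclosing the fire, which confirms the value conjectured by Bressan for polygonal barriers in the $L_1$ plane. In the Euclidean plane we show that vertical delaying barriers do not help, and that enclosing the fire by polygonal barriers requires $v>1+\pi/4=1.7853\ldots$, where $1.6262\ldots$ was the best bound known.
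\keywords{firefighting, delaying barrier, dynamic blocking, lower bound}
\end{abstract}

\section{Introduction and problem statement}

A firebreak stops a wildfire only if it is finished before the flames arrive, and a crew can clear only so much ground per hour. Bressan~\cite{B07} turned this constraint into a geometric problem. A fire spreads in the plane at unit speed, and by time $t$ one may have built impenetrable barriers of total length $vt$. He proved that the fire can be enclosed if $v>2$ but not if $v\le1$, and conjectured that 2 is the threshold. The obstacle to a proof is the possible use of \emph{delaying barriers}, which force the fire into detours and are later overrun.

Kim, Klein, K\"ubel, Langetepe and Schwarzwald~\cite{K19} found a setting in which such barriers do pay off. Their fire spreads in the $L_1$ metric and must be kept above an infinite horizontal barrier, of which a short piece around the origin of the fire is given for free. This barrier alone takes speed~2. If vertical segments may be attached to it, they showed that $v=1.8772$ suffices and that $v>1.66$ is needed. Besides this gap, they left open whether other shapes of delaying barriers do better, whether the effect extends to enclosing the fire, and what happens in the Euclidean metric.

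Our main result closes the gap. The least sufficient speed is
\[
v^*=1.87711\ldots,\qquad\text{the real root of }\ 8v^3-40v^2+73v-49 .
\]
The lower bound also holds for slanted, branching and free-floating polygonal barriers, provided that they leave the fire a monotone way out on either side. We will see that some proviso of this kind is necessary.

We then turn to the other two questions. The free initial piece, however short, turns out to be essential. Without it, no polygonal barriers built at speed $v<2$ can enclose an $L_1$ fire, or even keep it above a horizontal line. In the Euclidean metric, vertical delaying barriers do not lower the speed below~2 even if the free piece is granted. Finally, for Bressan's original problem with polygonal barriers we raise the lower bound to $1+\pi/4>1.785$. His Euclidean conjecture remains open.

\subsection{Related work}

The lower bound of~1 for Bressan's problem was improved only recently, to $3/2$ by Schmidt~\cite{S26} and to $1.6262\ldots$ by Bressan and Talamini~\cite{BT26}. The latter bound holds for all rectifiable barriers. Schmidt keeps account of the two sides of each barrier separately, while Bressan and Talamini estimate the growth of the burnt area by isoperimetric inequalities. Our bound $1+\pi/4$ combines these two ideas.

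Exact thresholds are known in restricted settings. For a single spiral the threshold is $2.6144\ldots$~\cite{KLL15,BZ25}, and for a simple closed curve it is~2~\cite{BT26}. If the boundary of a half-plane is available at no cost, the threshold for enclosure is~1~\cite{BW09}.

In the discrete firefighter problem one protects vertices of a graph; see~\cite{DH07} for grids. Feldheim and Hod~\cite{FH13} proved that $3/2$ vertices per round do not suffice on the square grid, using potentials attached to four diagonal fire fronts. Our $L_1$ lower bounds also use four diagonal directions on a grid, but we block edges, and our fronts consist of Pareto-maximal nodes. The recurrence argument in Section~\ref{sec:contra} is of a kind familiar from searching on a line~\cite{BCR93}.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:pre} provides two lemmas on grids. Sections~\ref{sec:lower} and~\ref{sec:upper} show that $v^*$ is necessary and sufficient. Section~\ref{sec:nohead} removes the head start, and Section~\ref{sec:euclid} treats the Euclidean metric.

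\section{Model}\label{sec:model}

A \emph{barrier system} $\Sys$ is a locally finite union of closed line segments. Except in Section~\ref{sec:euclid}, lengths of paths and barriers are measured in the $L_1$ norm. The fire starts at the origin at time~0. The \emph{arrival time} $u(p)$ is the infimum of the lengths of paths from the origin to $p$ that avoid $\Sys$, except possibly at their endpoints. A point $p\in\Sys$ is \emph{consumed} at time $u(p)$, and $\CC(t)$ denotes the length consumed by time~$t$. As in~\cite{K19}, a barrier has to exist by the time it is consumed, so we call $\Sys$ \emph{feasible for speed $v$} if
\[
\CC(t)\le vt\qquad\text{for all }t\ge0 .
\]

A \emph{half-plane system} consists of the $x$-axis and of delaying barriers in the closed upper half-plane that avoid the origin. It has a \emph{head start} $s>0$: the piece $[-s,s]$ of the axis is not counted in $\CC(t)$. The system is \emph{vertical} if all delaying barriers are vertical segments standing on the axis. These are the systems studied in~\cite{K19}.

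A half-plane system is \emph{open} if each of the two upper quadrants contains arbitrarily long barrier-free paths from the origin that are monotone in both coordinates. Every system that avoids the positive $y$-axis is open, in particular every vertical one.

Without such a condition, the head start could be used to enclose the fire at once, much as in~\cite{BW09}. Let $0<a<b<d\le s$, and build the left, right and top sides of the rectangle $[-d,a]\times[0,b]$. The right side and the part of the top with $x\le0$ together contribute at most $t$ to $\CC(t)$. The rest of the top has length $a$ and is not reached before time $b$. The left side has length $b$ and is not reached before time $d$. So speed $1+a/b+b/d$ suffices, which can be arbitrarily close to~1.

\section{Prerequisites}\label{sec:pre}

We first study a fire on the grid $\mathbb Z^2$, some of whose edges are blocked. Let $F_t$ be the set of nodes reachable from $(0,0)$ along at most $t$ unblocked edges, and let $F_{-1}=\emptyset$. For a compass direction $d$, let $X_d(t)\ge0$ be the extent of $F_t$ from $(0,0)$ in direction~$d$.

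Let $Q\in\{\NE,\NW,\SW,\SE\}$. A node $z\in F_t\setminus F_{t-1}$ is \emph{$Q$-exposed} at time $t$ if it is the only node of $F_t$ in the closed quadrant with apex $z$ that opens towards~$Q$. Let $n_Q(t)$ be the number of these nodes, so $n_Q(0)=1$. Let $k_Q(t)$ be the number of blocked edges that leave them in one of the two compass directions of $Q$. We put $K_Q(t)=\sum_{t'<t}k_Q(t')$ and write $\Delta g=g(t+1)-g(t)$.

\begin{lemma}\label{lem:grid}
The following statements, and their images under the symmetries of the grid, hold at every time $t$.
\begin{enumerate}
\item[(a)] If $n_\NE>0$, then $k_\NE+\Delta n_\NE\ge1$.
\item[(b)] $k_\NE+\Delta n_\NE\ge\Delta\XE$ \ and \ $k_\NE+2\Delta n_\NE\ge\Delta\XE+\Delta\XN$.
\item[(c)] $n_\NE\le\XE+\XW+1$ \ and \ $n_\NE+n_\SE\le\XN+\XS+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\NE$. If $\Delta\XE=1$, the top node of the new rightmost column is exposed at time $t+1$. If $\Delta\XN=1$, the same holds for the rightmost node of the new top row. This proves (b) when $n(t)=0$.

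Otherwise, let $z_i=(x_i,y_i)$ be the exposed nodes at time $t$, with $x_1<\dots<x_n$ and $y_1>\dots>y_n$. We observe that
\begin{equation}\label{eq:strict}
\text{no node of $F_{t+1}$ exceeds any $z_i$ in both coordinates,}
\end{equation}
because such a node and all its neighbours lie in the quadrant of $z_i$ and differ from~$z_i$.

If the east edge of $z_i$ is not blocked, the rightmost node of $F_{t+1}$ in the row of $z_i$ lies to the right of $z_i$. By~\eqref{eq:strict} it is exposed at time $t+1$, and for $i<n$ its abscissa is at most $x_{i+1}$. Likewise, if the north edge of $z_i$ is not blocked, the top node of $F_{t+1}$ in column $x_i$ is exposed.

Call one of the $n+1$ ranges $(-\infty,x_1],(x_1,x_2],\dots,(x_n,\infty)$ \emph{empty} if it does not contain the abscissa of a node exposed at time $t+1$. If $(x_i,x_{i+1}]$ is empty, both the east edge of $z_i$ and the north edge of $z_{i+1}$ are blocked. If the last range is empty, the east edge of $z_n$ is blocked and $\Delta\XE=0$. If the first range is empty, the north edge of $z_1$ is blocked and, by~\eqref{eq:strict}, $\Delta\XN=0$. With $m$ empty inner ranges and $e$ empty outer ranges we get
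\[
\Delta n\ge1-m-e,\qquad k\ge2m+e,\qquad e\le2-\Delta\XE-\Delta\XN .
\]
This implies (a) and (b).

For (c), note that $\NE$-exposed nodes lie in different columns. A node exposed for $\NE$ or $\SE$ is the rightmost one in its row. A node exposed for both is the unique rightmost node of $F_t$, so there is at most one.\qed
\end{proof}

To apply this to a barrier system, we use the grid with nodes $h\cdot(i+\frac12,j+\frac12)$, where $i,j\in\mathbb Z$. Times and extents of a grid fire are always counted in steps from its starting node.

For a half-plane system we run two separate grid fires. The \emph{right fire} starts at $(h/2,h/2)$, and all edges leaving the upper right quadrant are blocked for it. We put $K^r=K_\NE+K_\SE$, so edges across the $y$-axis are never counted. The \emph{left fire} and $K^l=K_\NW+K_\SW$ are defined symmetrically. For a system that avoids the origin and has no head start, we run one fire on the whole grid from $(h/2,h/2)$ and let $K$ be the sum of all four $K_Q$.

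\begin{lemma}\label{lem:transfer}
Let $\Sys$ be feasible for speed $v$, and let $T,\eta>0$. There are arbitrarily small $h>0$ for which edges can be blocked such that the following holds for all integers $0\le t\le T/h$.
\begin{enumerate}
\item[(a)] If $\Sys$ is an open half-plane system, then $K^r(t)+K^l(t)\le vt+(2s+\eta)/h$. The right fire has $n_\NE(t)>0$, and the left fire has $n_\NW(t)>0$.
\item[(b)] If $\Sys$ has no head start and has distance $r>0$ from the origin, then $K(t)\le vt+\eta/h$, and $K(t)=0$ for $t\le r/(2h)$. Every node of $F_t$ is within distance $\eta$ of a point reached by the fire in~$\Sys$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=0$ in case (b). Only the part of $\Sys$ within distance $T+1$ of the origin matters. We cut it into finitely many segments that meet only at endpoints.

We first get rid of slanted segments. Surround both endpoints of each by tiny axis-parallel squares, and replace the segment by these squares and a much finer monotone staircase between them, drawn on one side of the segment. The steps and the old segment bound small triangles, which meet no other old segment. Each step has the same $L_1$ length as its hypotenuse. Call the new system $\Sys'$.

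A path from the origin that avoids $\Sys'$ stays outside the squares, and it can enter and leave a triangle only through the hypotenuse. Shortcutting these visits along the hypotenuses gives a path that does not cross $\Sys$ and is no longer. Hence the axis-parallel segments of $\Sys$ are consumed no earlier in $\Sys'$ than in $\Sys$. Moreover, if a step is touched at time $t$ in $\Sys'$, its whole hypotenuse is consumed in $\Sys$ by time $t$ plus twice the length of the step. For small enough squares and steps, the consumption in $\Sys'$ thus satisfies $\CC'(t)\le vt+\eta/2$ for $t\le T+\frac12$.

Let $\Sys'$ consist of $m$ segments that meet only at endpoints. Choose a small $h$ such that no node lies on a line supporting one of them, and block all edges that meet $\Sys'$. An edge counted before step $t$ first meets $\Sys'$ at a point with arrival time at most $h(t+1)$. On each segment these points are at least $h$ apart. All but two of them are the centres of non-overlapping pieces of length $h$, which are consumed by time $h(t+2)$. So at most $(\CC'(h(t+2))+2s)/h+2m$ different edges are counted.

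A counted edge leads from a node that has just caught fire to one that is not burning. It is therefore counted at one time and from one end only. It is counted for two diagonals only if it starts at the unique extreme node of the fire in its direction, and this happens at most once for each side of a segment. The total count is thus at most $vt+(2s+\eta/2)/h+2v+4m$, which gives the stated bounds for small~$h$.

In case (a), take a barrier-free monotone path of length $T+1$ in the right quadrant. It has positive distance from the delaying barriers. So if squares, steps and mesh are small, a nearby monotone grid path is unblocked. Its $t$-th node has coordinate sum $t$ and is $\NE$-exposed at time $t$. The left side is symmetric. In case (b), $\Sys'$ stays at distance nearly $r$ from the origin, and the last claim follows from the shortcutting above.\qed
\end{proof}

\section{A lower bound of $v\ge1.87711\ldots$}\label{sec:lower}

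Substituting $v=2-\eps$ shows that $\eps^*=2-v^*=0.12288\ldots$ is the root of the increasing polynomial
\[
P(\eps)=8\eps^3-8\eps^2+9\eps-1 .
\]
Suppose that an open half-plane system is feasible for a speed $v_0<v^*$. We may assume $v_0\ge1$. Fix $v$ with $v_0<v<v^*$, and put $\eps=2-v$ and $q=1-\eps$. Then $P(\eps)>0$ and $1/9<\eps<1$.

Let $J$ be a large integer, depending only on $\eps$ and specified at the end. We apply Lemma~\ref{lem:transfer} with $\eta=s$ and $T=36\cdot100^Js/(v-v_0)$, taking $h\le 3s$. With $c=3s/h\ge1$ we obtain
\begin{equation}\label{eq:budget0}
K^r(t)+K^l(t)\le v_0t+c .
\end{equation}
Throughout this section, times are integers in $[0,T/h]$. For $t_0=\lceil11c/(v-v_0)\rceil$ we have $100^Jt_0\le T/h$ and
\begin{equation}\label{eq:budget}
K^r(t)+K^l(t)\le(2-\eps)t-10c\qquad\text{for }t\ge t_0 .
\end{equation}

\subsection{One side}

Consider the right fire, and write $K=K^r$, $n=n_\NE$ and $\ell=n_\SE$. We say that this side \emph{climbs} at time $t$ if $\ell(t)=0$. In a vertical system, this is when the fire touches only one new point on that side, on its way up a delaying barrier. Let $U(t)$ be the number of climbing times before $t$, and put
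\[
f(t)=K(t)-t+n(t)-\XE(t)-1 .
\]
The next lemma bounds the amount $t-K(t)$ that one side can save in two ways. Savings have to be prepared by climbing, and they have to be paid back twice before the side climbs again.

\begin{lemma}\label{lem:side}
The right fire, and symmetrically the left fire, satisfies the following.
\begin{enumerate}
\item[(a)] $t-K(t)\le U(t)$ for all $t$.
\item[(b)] If $t_1\le t$ are climbing times, then $K(t)-t\ge f(t_1)\ge0$.
\item[(c)] If $t_1\le t\le t_2$ and $t_1,t_2$ are climbing times, then $t-K(t)\le f(t_2)-2f(t_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $n>0$ at all times, $\XW=\XS=0$ and $\XN\le t$. Summing Lemma~\ref{lem:grid}(a) for $\NE$ and $\SE$ gives $K+n+\ell\ge2+2t-U$, and Lemma~\ref{lem:grid}(c) gives $n+\ell\le t+2$. This proves (a).

By Lemma~\ref{lem:grid}(c) we have $K(t)-t\ge f(t)$. For $j=1,2$, Lemma~\ref{lem:grid}(a,b) yields
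\[
\Delta(f+j\ell)=(k_\NE+\Delta n-1)+(k_\SE+j\Delta\ell-\Delta\XE)\ge0 .
\]
So $f+\ell$ and $f+2\ell$ are nondecreasing, and $f(0)=0$. The first function gives (b). In (c) we have $f(t)+\ell(t)\ge f(t_1)$ and $f(t)+2\ell(t)\le f(t_2)$, hence $f(t)\ge2f(t_1)-f(t_2)$.\qed
\end{proof}

\subsection{Both sides}

If both sides climb at time $t$, then $2t\le v_0t+c$ by Lemma~\ref{lem:side}(b) and~\eqref{eq:budget0}, so $t\le9c$. There are at most $10c$ such times, all of them before $t_0$.

On the other hand, each side climbs at some time in $(a,100a]$, for every integer $a\ge t_0$ with $100a\le T/h$. Suppose that the right side does not, so that $U^r\le a+1$ on this interval. If the left side climbs at a time $t$ in the interval, Lemma~\ref{lem:side}(a,b) and~\eqref{eq:budget} give $\eps t+10c\le a+1$, so $t\le9a$. Hence $U^l(100a)\le9a+1$. At time $100a$, Lemma~\ref{lem:side}(a) and~\eqref{eq:budget} now give $100a\eps+10c\le10a+2$, which is false.

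List the climbing times after $t_0$ in increasing order, and split the list into maximal \emph{runs} belonging to the same side. The sides alternate from run to run, and we have just seen that there are at least $J+1$ runs. For run $i=0,\dots,J$, let
\begin{itemize}
\item $\rho_i$ and $\tau_i$ be its first and last time,
\item $w_i\ge0$ be the value $f(\rho_i)$ for its side,
\item $U_i$ be the number of climbing times of its side in $[0,\tau_i]$, and
\item $y_i$ be the number of times in $[0,\tau_i]$ at which neither side climbs.
\end{itemize}

Consider time $\tau_{i+1}$. The side of run $i+1$ has $K\ge\tau_{i+1}+w_{i+1}$. By~\eqref{eq:budget}, the side of run $i$ must make up for this with
\[
\tau_{i+1}-K(\tau_{i+1})\ge\eps\tau_{i+1}+w_{i+1}+10c .
\]
We apply Lemma~\ref{lem:side}(a) to this side, and Lemma~\ref{lem:side}(c) with $t_1=\rho_i$ and $t_2=\rho_{i+2}$. The results are
\begin{align}
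U_i&\ge\eps\tau_{i+1}+w_{i+1}+10c &&(0\le i\le J-1),\label{eq:U}\\
w_{i+2}&\ge\eps\tau_{i+1}+w_{i+1}+2w_i &&(0\le i\le J-2).\label{eq:w}
\end{align}

Next consider time $\rho_{i+1}$. The side of run $i+1$ has $K\ge\rho_{i+1}+w_{i+1}$. The other side has $K\ge\tau_i+w_i$, since $K$ is nondecreasing. So~\eqref{eq:budget} gives $q\rho_{i+1}\ge\tau_i+w_i+w_{i+1}+10c$. Neither side climbs strictly between $\tau_i$ and $\rho_{i+1}$, and therefore
\begin{equation}\label{eq:y}
q(y_{i+1}-y_i)\ge q(\rho_{i+1}-\tau_i-1)\ge\eps\tau_i+w_i+w_{i+1}\qquad(0\le i\le J-1).
\end{equation}

Finally, counting the times in $[0,\tau_i]$ shows that $\tau_i+1\ge y_i+U_i+U_{i-1}-10c$. With~\eqref{eq:U} we get
\begin{equation}\label{eq:tau}
\tau_i\ge y_i+w_i+w_{i+1}+\eps\tau_i+\eps\tau_{i+1}\qquad(1\le i\le J-1).
\end{equation}

\subsection{Deriving the contradiction}\label{sec:contra}

Define $Z_0=0$ and $Z_i=2Z_{i-1}+\eps\tau_i$, so that $Z_i>0$ for $i\ge1$. Adding $w_{i+1}$ to both sides of~\eqref{eq:w} shows by induction that $w_i+w_{i+1}\ge Z_i$ for $i\le J-1$. For $i\ge1$, the right-hand side of~\eqref{eq:y} is then at least $2(Z_i-Z_{i-1})$, and summation gives $y_i\ge2Z_{i-1}/q$. We insert both bounds into~\eqref{eq:tau} and express $\tau_i$ and $\tau_{i+1}$ by the sequence $Z$. This yields
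\[
Z_{i+1}\le\lambda Z_i-\mu Z_{i-1}\quad(1\le i\le J-1),\qquad
\lambda=\frac1\eps,\quad\mu=\frac2\eps+\frac2q-2 .
\]
A direct calculation shows
\[
4\mu-\lambda^2=\frac{P(\eps)}{\eps^2q}>0 ,
\]
so $\gamma=2\sqrt\mu-\lambda$ is positive. The ratios $r_i=Z_{i+1}/Z_i>0$ satisfy $r_1\le\lambda$. Since $r+\mu/r\ge2\sqrt\mu$ for all $r>0$, they also satisfy
\[
r_i\le\lambda-\frac{\mu}{r_{i-1}}\le r_{i-1}-\gamma\qquad(2\le i\le J-1).
\]
Hence $0<r_{J-1}\le\lambda-(J-2)\gamma$. For $J\ge2+\lambda/\gamma$ this is a contradiction.

\begin{theorem}\label{thm:lower}
No open half-plane system, and in particular no vertical one, is feasible for a speed $v<v^*$, whatever its head start.
\end{theorem}

\section{A matching upper bound}\label{sec:upper}

Kim et al.~\cite[Section 5.1]{K19} arrive at the speed $1.8771\ldots$ by optimizing over barriers that grow geometrically on alternating sides, and they state their theorem for $1.8772$. We use their pattern with a simple start, and verify that the value $v^*$ itself is attained.

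Let $\eps=\eps^*$, and put
\[
\beta=\frac1{2\eps}=4.0688\ldots,\qquad\xi=\frac{\beta-3}{\beta-1}=0.3482\ldots
\]
The equation $P(\eps)=0$ becomes $2\beta^3-9\beta^2+4\beta-2=0$. For $i\ge0$, barrier $i$ has height $\beta^i$ and stands at distance $\xi\beta^i$ from the origin, on the right for even $i$ and on the left for odd~$i$.

The fire reaches the top of barrier $i$ at time $\tau_i=(1+\xi)\beta^i$. It then needs time $\beta^i$ to get down to the axis and consumes nothing on this side. It first touches barrier $i+2$ at time $\sigma_i=\xi\beta^{i+2}+\beta^i$. From then until $\rho_{i+2}=\sigma_i+\beta^i$ it consumes at three points: upwards, downwards and along the axis. At all other times it consumes at one point. Even if the head start is counted, the length consumed by time $t$ is therefore $v^*t+D(t)$, where
\[
D(t)=\eps t+\sum_{i\ge0}g_i(t),\qquad
g_i(t)=2\min\{(t-\sigma_i)_+,\beta^i\}-\min\{(t-\tau_i)_+,\beta^i\}.
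\]

We show that $D(t)\le0$ for $t\ge\tau_1$. The slope of $D$ drops only at the times $\tau_i$ and $\rho_i$. So it suffices to check $\tau_{i+1}$ for $i\ge0$ and $\rho_{i+1}$ for $i\ge1$. In units of $\beta^i$, the times
\[
\tau_i<\rho_{i+1}<\tau_i+\beta^i<\tau_{i+1}<\sigma_i
\]
are approximately $1.35$, $1.91$, $2.35$, $5.49$ and $6.77$. At the two times in question, $g_j=0$ for $j>i$ and $g_j\le\beta^j$ for $j<i$. Consequently,
\begin{align*}
\beta^{-i}D(\tau_{i+1})&\le\eps\beta(1+\xi)+\frac1{\beta-1}-1=0,\\
\beta^{-i}D(\rho_{i+1})&\le1+\xi+\frac1{\beta-1}-(1-\eps)\Bigl(\xi\beta+\frac2\beta\Bigr)
=-\frac{2\beta^3-9\beta^2+4\beta-2}{2\beta^2}=0 .
\end{align*}

Now take the head start $s=\tau_1$. Up to time $\tau_1$, the axis costs nothing and only barriers 0 and 1 are touched. Since $\xi\beta>1$, we have $\CC(t)\le\min\{t,1\}+(t-\xi\beta)_+\le t$ for these times. Scaling adapts the system to any other head start. Together with Theorem~\ref{thm:lower}, this proves our main result.

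\begin{theorem}\label{thm:main}
For every head start $s>0$, the fire can be kept in the upper $L_1$ half-plane by a vertical system if and only if $v\ge v^*$. The same holds for open systems.
\end{theorem}

\section{A lower bound of $v\ge2$ without a head start}\label{sec:nohead}

Now let $\Sys$ be any barrier system at distance $r>0$ from the origin, with no head start and no other restriction. Suppose that it is feasible for a speed $v<2$. We apply Lemma~\ref{lem:transfer}(b) with an arbitrary $T$ and $\eta=(2-v)r/2$. Then $K(t)\le2t$ for all $t\le T/h$.

We claim that all four numbers $n_Q(t)$ stay positive. Assume that this holds before time $t$. Summing Lemma~\ref{lem:grid}(a) for two opposite diagonals and Lemma~\ref{lem:grid}(b) for the other two, we find that at time $t$
\begin{align*}
K_\NW+n_\NW&\ge t+1, & K_\NE+2n_\NE&\ge\XN+\XE+2,\\
K_\SE+n_\SE&\ge t+1, & K_\SW+2n_\SW&\ge\XS+\XW+2 .
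\end{align*}
By Lemma~\ref{lem:grid}(c),
\[
n_\NW+n_\SW\le\XN+\XS+2,\qquad n_\SW+n_\SE\le\XE+\XW+2 .
\]
Adding the first four inequalities and subtracting the last two leaves
\[
K(t)+2n_\NE(t)\ge2t+2 .
\]
So $n_\NE(t)>0$, and the claim follows by symmetry.

Lemma~\ref{lem:grid}(a) now applies to all four diagonals at all times. With Lemma~\ref{lem:grid}(c) and $\XN\le t$ we obtain
\[
4t+4\le K+\sum_Qn_Q\le K+2(t+\XS+2).
\]
Hence $\XS(t)\ge t-K(t)/2\ge(1-v/2)t-\eta/(2h)$. At $t=\lfloor T/h\rfloor$, this says that the fire in $\Sys$ gets a distance $(1-v/2)T$ to the south, up to an error bounded independently of $T$. The same holds for the other three directions, and $T$ was arbitrary.

Conversely, consider the boundary of the rectangle $[-a,a]\times[-1,b]$. Its bottom and the parts of its sides above the $x$-axis contribute at most $2t$ to $\CC(t)$. The rest of the sides has length 2 and is not reached before time $a$. The top has length $2a$ and is not reached before time $b$. So speed $2+2/a+2a/b$ suffices, which can be arbitrarily close to~2.

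\begin{theorem}\label{thm:l1}
In the $L_1$ plane without a head start, the fire can be enclosed with every speed $v>2$. With speed $v<2$, no barrier system encloses it, or even keeps it on one side of a horizontal or vertical line.
\end{theorem}

\section{Lower bounds in the Euclidean metric}\label{sec:euclid}

From now on all lengths are Euclidean. We distinguish the arrival times on the two sides of a barrier. Each of them is 1-Lipschitz along its side, and a point is consumed at the earlier of the two.

\subsection{Vertical barriers}

Let a vertical half-plane system be feasible for speed $v$. We walk to the right along the axis, starting just beyond the head start. At each delaying barrier we go up its left side and then jump from its top to its foot on the right side. Along this walk we follow $\varphi=u+y$, where $y$ is the current height and $u$ is the arrival time on the current side.

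A jump does not increase $\varphi$, since the fire can run straight down from the top. We claim that elsewhere
\begin{equation}\label{eq:log}
d\ln\varphi\le\frac{dl}{u},
\end{equation}
where $l$ is arc length. On the axis, $\varphi=u$ and the claim is clear.

The shortest path to a point on the left side of a barrier is a concave polygonal chain over the tops of earlier barriers. Let $\alpha$ be the inclination of its last edge. Raising the endpoint of this edge shows that $du\le\sin\alpha\,dy$. All other edges have inclination at least $\alpha$, so $y\ge u\sin\alpha$. Thus $d\varphi\le(1+y/u)\,dy=\varphi\,dy/u$, which is~\eqref{eq:log}.

The function $\varphi$ is unbounded and has no upward jumps. We stop when it first reaches a large value $T$. All points visited so far are consumed by time $T$. Integrating~\eqref{eq:log} over this walk and the corresponding one on the left gives
\[
2\ln T-O(1)\le\int_0^T\frac{d\CC(t)}t=\frac{\CC(T)}T+\int_0^T\frac{\CC(t)}{t^2}\,dt\le v\ln T+O(1),
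\]
where we used that $\CC$ vanishes near 0. Hence $v\ge2$. The axis alone is feasible for speed~2.

\begin{theorem}
In the Euclidean metric, the fire can be kept in the upper half-plane by a vertical system if and only if $v\ge2$, whatever the head start.
\end{theorem}

\subsection{Enclosing the fire}

Let $v=1+\pi/4$. Suppose that a barrier system avoids the origin, is feasible for speed $v$ without a head start, and confines the fire to a bounded region $\Omega$.

The boundary of $\Omega$ has finitely many components. One of them is the outer boundary, and the others bound \emph{islands}, which may have area zero. The sides of a component that face $\Omega$ form one closed walk. The arrival time is 1-Lipschitz along this walk, so its values fill a closed interval. The union of all these intervals consists of finitely many disjoint closed intervals, which we call \emph{periods}. Each component belongs to one period. Let $T$ be the largest arrival time on the outer walk.

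Consider a time $t$ in a period that starts at $t_1$. Let $N(t)$ be the length consumed so far on the components of this period, and let $W(t)$ be the length of the part that has been reached from exactly one side. The sides reached have total length $2N-W$. A closed walk runs through its interval of arrival times at least twice, and these intervals cover $[t_1,t]$. Hence
\begin{equation}\label{eq:sides}
0\le W(t)\le N(t)\qquad\text{and}\qquad2N(t)-W(t)\ge2(t-t_1).
\end{equation}
Outside the periods we put $W=0$.

Let $\pi r(t)^2$ be the area burnt by time $t$, and let $L(t)$ be the length of the fire front. Since $|\nabla u|=1$ almost everywhere in $\Omega$, the coarea formula shows that the area is absolutely continuous with derivative $L$. For $t<T$, add to the burnt region the islands of all completed periods. For almost every $t$, the resulting set has perimeter at most $L+W$. As in~\cite{BT26}, the isoperimetric inequality gives $L+W\ge2\pi r$, that is,
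\begin{equation}\label{eq:ode}
r'\ge1-\frac W{2\pi r}\qquad\text{for almost all }t<T .
\end{equation}
At time $T$, a closed curve around $\Omega$ has been consumed from the inside only, so
\begin{equation}\label{eq:end}
W(T)\ge2\pi r(T).
\end{equation}

We show by induction that no period contains $T$. The induction hypothesis bounds the unspent length at the start $t_1$ of a period:
\begin{equation}\label{eq:inv}
vt_1-C_1\le v\,r(t_1),
\end{equation}
where $C_1$ is the length consumed in earlier periods. For the first period this holds because $r(t_1)=t_1$.

Assume~\eqref{eq:inv} for a period with $t_1\le T$. Choose the unit of length and time such that $r(t_1)=1$, and write $\theta=t-t_1$. Feasibility gives $N\le v(1+\theta)$, so by~\eqref{eq:sides}
\[
W\le\overline W(\theta):=\min\Bigl\{v(1+\theta),\ 2+\frac\pi2+\frac\pi2\theta\Bigr\}.
\]
We compare $r$ with
\[
R(\theta)=\min\Bigl\{1+\frac35\theta,\ \frac65+\frac12\theta\Bigr\},
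\]
whose slope changes at $\theta=2$. For $\theta\le2$, the first term of $\overline W$ gives
\[
\frac{\overline W}{2\pi R}\le\frac{3v}{2\pi\cdot11/5}<\frac25 .
\]
For $\theta\ge2$, the second term gives $\overline W/(2\pi R)<1/2$, because $2+\pi/2<6\pi/5$. By~\eqref{eq:ode}, we thus have $r'>R'$ at almost all times at which $r$ is close to $R$. Both functions start at 1, so $r\ge R$ until the period ends or time $T$ is reached.

It follows that $W\le\pi r$ at all these times. By~\eqref{eq:end}, the period ends before $T$. By~\eqref{eq:ode}, we have $r'\ge1/2$ throughout the period.

If the period has duration $\theta$, it consumes length at least $\theta$ by~\eqref{eq:sides}. So the left-hand side of~\eqref{eq:inv} grows by at most $(v-1)\theta$, while the right-hand side grows by at least $v\theta/2\ge(v-1)\theta$. Between periods, the left-hand side grows at rate $v$, and $r'\ge1$. Thus~\eqref{eq:inv} holds for the next period as well. This completes the induction, and it contradicts the fact that $T$ lies in some period.

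\begin{theorem}\label{thm:euclid}
In the Euclidean plane, the fire cannot be enclosed by polygonal barriers built at speed $v\le1+\pi/4=1.7853\ldots$
\end{theorem}

Bressan's fire starts from a disc rather than a point. It reaches every barrier earlier, so Theorem~\ref{thm:euclid} applies to it as well.

\section{Conclusion}

The threshold for the half-plane problem of Kim et al.\ is $v^*=1.87711\ldots$, and their alternating vertical barriers are optimal among all open systems. The gain over speed~2 is fragile. It disappears without the head start, and for vertical barriers it disappears in the Euclidean metric.

We have not settled Bressan's Euclidean conjecture. For polygonal barriers the speeds in $(1+\pi/4,\,2]$ remain undecided, and we have not extended Theorem~\ref{thm:euclid} to general rectifiable barriers. The proof of Theorem~\ref{thm:l1} reaches~2 by showing that the fire always keeps an exposed front in every diagonal direction. A Euclidean substitute for this invariant would be a natural next step.

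\end{document}
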